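\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\renewcommand{\arraystretch}{1.25}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\numberwithin{equation}{section}

\title[Five-cycles over quadratic and cubic fields]{Five-cycles for quadratic polynomials over quadratic and cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

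\begin{document}

\begin{abstract}
Doyle's partial classification of the preperiodic graphs of quadratic polynomials over quadratic fields assumes that all cycles have length at most four. We treat the first excluded length. We prove that a quadratic polynomial with a $5$-cycle over a number field of degree at most three would force the Tate--Shafarevich group of one fixed abelian surface over $\bbQ$, of conductor $3701$, to contain an element of order five. The Birch and Swinnerton-Dyer formula predicts that this group is trivial. If its $5$-torsion vanishes, then Doyle's theorem extends to cycles of length at most five, and the least degree of a number field over which a quadratic polynomial has a $5$-cycle is exactly four.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field. Up to linear conjugacy, a quadratic polynomial over $K$ has the form $f_c(z) = z^2 + c$ with $c \in K$. The elements of $K$ with finite forward orbit under $f_c$ are the vertices of a finite directed graph $G(f_c,K)$, with edges $\alpha \to f_c(\alpha)$. The uniform boundedness conjecture of Morton and Silverman \cite{MS} predicts that finitely many graphs occur when $[K:\bbQ]$ is bounded. Poonen \cite{Poonen} found all graphs over $\bbQ$ whose cycles have length at most three. Over quadratic fields, a search by Doyle, Faber, and Krumm \cite{DFK} produced $46$ graphs, none containing a $5$-cycle.

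\begin{conj}[{Doyle \cite[Conj. 1.4]{Doyle}}]\label{conj:46}
If $K$ is a quadratic field and $c \in K$, then $G(f_c,K)$ is one of these $46$ graphs.
\end{conj}

The main theorem of \cite{Doyle}, whose labels for graphs we keep, concerns the case of short cycles.

\begin{thm}[{Doyle \cite[Thm. 1.5]{Doyle}}]\label{thm:doyle}
Let $K$ be a quadratic field and let $c \in K$. Assume that every $K$-rational cycle of $f_c$ has length at most four. If $G(f_c,K)$ is not among the $46$ graphs, then it properly contains one of
\[ \text{\rm 10(1,1)b, 10(2), 10(3)a, 10(3)b, 12(2,1,1)b, 12(4), 12(4,2)}, \]
or it contains one of $G_0$, $G_2$, $G_4$. The last six of these ten alternatives account for at most $4$, $5$, $1$, $1$, $4$, $3$ such pairs $(K,c)$, respectively, all with $c \in \bbQ$.
\end{thm}

To weaken the hypothesis one must first decide whether a $5$-cycle can occur over a quadratic field, a problem posed in \cite[\S1]{DFK}. Flynn, Poonen, and Schaefer \cite{FPS} excluded $5$-cycles over $\bbQ$. Doyle \cite{Doyle2} excluded them over certain quadratic fields, including $\bbQ(i)$ and $\bbQ(\sqrt{-3})$. There are only finitely many examples over all quadratic fields \cite[Prop. 4.5]{DK} and over all cubic fields \cite[Prop. 4.3]{DG}. The closest result to ours is that of Panraksa \cite{Panraksa}: if $c$ is \emph{rational}, then every point of period five has degree at least five. The case $c \notin \bbQ$ is left open there.

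Points of period five are parametrized by a curve $X_1(5)$ of genus $14$, and $5$-cycles by its quotient $X_0(5)$ of genus $2$. Write $J_1(5)$ and $J_0(5)$ for their Jacobians, and $\Sha$ for the Tate--Shafarevich group of $J_0(5)$ over $\bbQ$.

\begin{thm}\label{thm:main}
Suppose that $\Sha[5] = 0$.
\begin{enumerate}
\item If $[K:\bbQ] \le 3$ and $c \in K$, then $f_c$ has no $K$-rational point of period five.
\item The conclusions of Theorem~\ref{thm:doyle} hold whenever every $K$-rational cycle of $f_c$ has length at most five.
\end{enumerate}
The degree bound in {\rm(A)} is sharp: if $4s^4 + 2s^3 - 4s^2 + s + 2 = 0$, then $(1+s-s^2)/(2s)$ has period five for $f_c$, where $c = -(s^4 - 4s^3 + s^2 + 1)/(4s^2)$.
\end{thm}

Parts (A) and (B) are conditional, since we have not proved that $\Sha[5] = 0$. The hypothesis concerns a single finite group and does not involve $K$ or $c$. Numerical evaluation of the Birch and Swinnerton-Dyer formula for $J_0(5)$, which has conductor $3701$, predicts that $\Sha$ is trivial; see \cite{LMFDB}. The result thus has a status similar to that of Stoll's exclusion of rational $6$-cycles \cite{Stoll}. We say nothing about cycles of length six or more, so we do not prove Conjecture~\ref{conj:46}.

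Theorem~\ref{thm:main} follows from two unconditional statements.

\begin{thm}\label{thm:rank}
We have $\rk J_1(5)(\bbQ) \le 5 + 4\dim_{\bbF_5}\Sha[5]$.
\end{thm}

\begin{thm}\label{thm:points}
We have $\rk J_1(5)(\bbQ) \ge 5$. If there are a field $K$ of degree at most three and $c \in K$ such that $f_c$ has a $K$-rational point of period five, then $\rk J_1(5)(\bbQ) \ge 9$.
\end{thm}

Since $X_0(5)$ has infinitely many quadratic points, we work on $X_1(5)$ itself. The proof of Theorem~\ref{thm:rank} is modeled on Chevalley's ambiguous class number formula, and uses the relation of Artin and Grothendieck between Brauer groups and Tate--Shafarevich groups. The proof of Theorem~\ref{thm:points} applies Chabauty's method for symmetric powers \cite{Siksek} at the prime $2$, where every point of small degree lies near a cusp. This general plan goes back to Mazur and Kamienny \cite{Kamienny} for classical modular curves. Stoll proposed a version for dynamical modular curves in the last section of \cite{Stoll}, and Panraksa \cite{Panraksa} integrates near the cusps of $X_0(5)$ at odd primes. All of our computations can be checked by hand.

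Section~\ref{sec:curves} describes the two curves. We prove Theorem~\ref{thm:rank} in \S\ref{sec:rank}, and Theorems~\ref{thm:points} and~\ref{thm:main} in \S\ref{sec:points}. Appendix~\ref{app} lists the power series that we use.

\section{Dynamical modular curves}\label{sec:curves}

\subsection{The curve $X_1(5)$}\label{sub:X1}

Let $Y_1(5)$ be the plane curve defined by
\[ \Phi_5(x,c) = \frac{f_c^5(x) - x}{f_c(x) - x} = 0. \]
It is smooth and geometrically irreducible, and its smooth completion $X_1(5)$ has genus $14$. The automorphism $\sigma(x,c) = (f_c(x),c)$ generates a group $\Gamma$ of order five, and $X_0(5) = X_1(5)/\Gamma$ has genus two; see \cite[\S2]{FPS} for these facts. Let $L \supset F$ be the function fields of the two curves over $\bbQ$. Then $[F:\bbQ(c)] = 6$. Throughout, $\zeta$ is a primitive fifth root of unity. Since $J_0(5)(\bbQ) \cong \bbZ$ by \cite[Thm. 3]{FPS}, there is an integer $r \ge 0$ such that
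\begin{equation}\label{eq:r}
J_1(5)(\bbQ) \otimes \bbQ \cong \bbQ \oplus \bbQ(\zeta)^r, \qquad \rk J_1(5)(\bbQ) = 1 + 4r,
\end{equation}
where $\sigma$ acts on $\bbQ(\zeta)$ as multiplication by $\zeta$.

For $i \in \bbZ/5\bbZ$ put $x_i = f_c^i(x) \in L$, and set
\[ z = 2x_0, \qquad \delta = x_1 - x_0, \qquad \gamma = 4c = 2z - z^2 + 4\delta. \]
Translation by $x_0$ conjugates $f_c$ to $q(w) = w^2 + zw + \delta$. Thus $\Phi_5 = q^5(0)/\delta$ is a polynomial in $z$ and $\delta$ over $\bbZ$. It is monic in $\delta$ and congruent to $1 + z + \dots + z^4$ modulo $\delta$. The ring $B = \bbZ[z,\delta] \subset L$ therefore satisfies
\begin{equation}\label{eq:B}
B/\delta B \cong \bbZ[\zeta], \qquad z \mapsto \zeta.
\end{equation}
As $\sigma z = z + 2\delta$ and $\sigma\delta = \delta(z+\delta)$, the group $\Gamma$ preserves $B$ and acts trivially on $B/\delta B$. The equation $\delta = 0$ defines a closed point $R$ of $Y_1(5)$ with residue field $\bbQ(\zeta)$; we also write $R$ for its image in $X_0(5)$. Since $26 = 5 \cdot 2 + 4 \cdot 4$, the Riemann--Hurwitz formula shows that $X_1(5) \to X_0(5)$ is unramified away from $R$.

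The relations $(2x_i)^2 = 2(2x_{i+1}) - \gamma$ show that $\bbZ[\gamma][2x_0,\dots,2x_4]$ is spanned over $\bbZ[\gamma]$ by squarefree monomials. Hence $z$ is integral over $\bbZ[\gamma]$, and so is $B$.

\subsection{The curve $X_0(5)$}

By \cite[\S\S3--4]{FPS}, the curve $X_0(5)$ has the equation
\[ y^2 = t^6 + 8t^5 + 22t^4 + 22t^3 + 5t^2 + 6t + 1, \]
whose right side has discriminant $2^{12} \cdot 3701$, and
\begin{equation}\label{eq:c}
c = \frac{P_0 + P_1y}{8t^2(t+3)^2} = \frac{P_2}{2(P_0 - P_1y)},
\end{equation}
where
\begin{gather*}
P_0 = -t^6 - 10t^5 - 46t^4 - 104t^3 - 95t^2 - 24t - 9, \qquad P_1 = t^3 + 6t^2 + 3t - 9,\\
P_2 = 8t^6 + 74t^5 + 271t^4 + 452t^3 + 325t^2 + 110t + 64.
\end{gather*}
Setting $y = 2v + t^3 + t + 1$ gives a proper Weierstrass model
\[ \calC : \ v^2 + (t^3 + t + 1)v = 2t^5 + 5t^4 + 5t^3 + t^2 + t \]
over $\bbZ$ with discriminant $3701$. It is regular, and its fibers $\calC_p$ are integral: they are smooth, except for one node when $p = 3701$. Let $v_p$ be the valuation of $F$ defined by $\calC_p$.

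\begin{lem}\label{lem:vertical}
For every prime $p$, the valuation $v_p$ is the only extension to $F$ of the $p$-adic Gauss valuation of $\bbQ(\gamma)$. The extension $L/F$ is unramified at $v_p$, and $\delta$ is a unit at each valuation above $v_p$.
\end{lem}

\begin{proof}
By \eqref{eq:c} we have $t^2(t+3)^2\gamma \in P_1v + \bbZ[t]$. As $P_1$ is monic, $\gamma$ generates $\bbF_p(\calC_p)$ over $\bbF_p(t)$. Also
\[ t^2(t+3)^2\gamma^2 - P_0\gamma + P_2 = 0. \]
The coefficients have no common factor modulo $p$, because $P_0(0) = P_0(-3) = -9$, $P_2(0) = 64$, and $P_2(-3) = 256$. So this polynomial in $t$ and $\gamma$ is irreducible over $\bbF_p$. It has degree six in $t$. Thus $v_p$ extends the Gauss valuation with residue degree $6 = [F:\bbQ(\gamma)]$, and it is the only extension.

At a valuation of $L$ above $v_p$, both $z$ and $\delta$ are integral. If $\delta \equiv 0$, then $z^5 \equiv 1$, so the residue of $\gamma$ is algebraic over $\bbF_p$, which is false. If $\sigma$ were in the inertia group, then $2\delta = \sigma z - z \equiv 0$ and $5\delta \equiv \sum_i \sigma^i\delta = 0$, so $\delta \equiv 0$. Hence the inertia group is trivial.
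\end{proof}

\subsection{The cusps}\label{sub:cusps}

The substitution
\[ c = \frac14 - \frac{1}{4T^2}, \qquad x_i = \frac12 + \frac{2u_i - 1}{2T} \]
turns the equations $x_{i+1} = x_i^2 + c$ into
\begin{equation}\label{eq:u}
u_i^2 - u_i = T(u_{i+1} - u_i), \qquad i \in \bbZ/5\bbZ.
\end{equation}
By Hensel's lemma, each binary word $\eps = \eps_0\eps_1\eps_2\eps_3\eps_4$ determines a unique solution with $u_i \in \bbZ[[T]]$ and $u_i(0) = \eps_i$. The $30$ nonconstant words give the $30$ distinct roots of $\Phi_5(x,c)$, both in $\bbQ((T))$ and after specializing $T$ to an element of $\overline{\bbQ}_2$ with $0 < |T| < 1$. Replacing $(u_i,T)$ by $(1-u_i,-T)$ leaves $x_i$ and $c$ unchanged. From now on, a \textbf{word} will therefore mean one of the $15$ words with exactly two or four ones.

Each word gives a rational cusp $P_\eps$ of $X_1(5)$ with formal parameter $T$, and these are all of the cusps. It also gives an open $2$-adic disc $|T| < 1$ about $P_\eps$. The $15$ discs are disjoint, and they contain all points with $|4c| > 1$.

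\begin{lem}\label{lem:discs}
Every point of $Y_1(5)(\overline{\bbQ}_2)$ of degree at most three over $\bbQ_2$ lies in one of these discs.
\end{lem}

\begin{proof}
Otherwise $|\gamma| \le 1$, so $z$ and $\delta$ reduce to elements of $\bbF_{2^n}$ with $n \le 3$. This field has no primitive fifth root of unity, so $\delta \not\equiv 0$ by \eqref{eq:B}. Then $0$ has period five under the reduction of $q$, which is an $\bbF_2$-affine map. On the affine span of the cycle, this map is a bijection of order divisible by five. But the affine groups over $\bbF_2$ in dimensions one, two, and three have orders $2$, $24$, and $1344$.
\end{proof}

\section{The Mordell--Weil rank of $J_1(5)$}\label{sec:rank}

Let $V = X_1(5) \setminus \{R\}$, and write $\Nm$ for the norm with respect to $\Gamma$. Let $\mathcal{Z}$ be the group of divisors $D$ on $V$, defined over $\bbQ$, such that $\Nm D = \dv_V(g)$ for some $g \in L^\times$. For such a $g$, the function $\sigma g/g$ has divisor supported on $R$, so it is a rational constant. Its norm is $1$, so it equals $1$, and $g \in F$. Scale $g$ by a rational number so that $v_p(g) = 0$ for all $p$; this determines $g$ up to sign. The class of the cyclic algebra $(L/F,\sigma,g)$ then defines a homomorphism
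\[ \beta : \mathcal{Z} \longrightarrow \Br(F)[5]. \]

\begin{prop}\label{prop:brauer}
The image of $\beta$ is contained in $\Br(\calC)$.
\end{prop}

We first explain why this suffices.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The group $M = \Pic V$ is finitely generated, and $M \otimes \bbQ$ is the module in \eqref{eq:r}. The Herbrand quotients of $\bbZ$ and $\bbZ[\zeta]$ are $5$ and $1/5$, so
\[ \#\hat H^0(\Gamma,M) \big/ \#\hat H^{-1}(\Gamma,M) = 5^{1-r}. \]
In particular $r \le 1 + \dim_{\bbF_5} \hat H^{-1}(\Gamma,M)$.

By definition, $\mathcal{Z}$ maps onto $\hat H^{-1}(\Gamma,M)$. If $\beta(D) = 0$, then $g = \Nm h$ for some $h \in L^\times$, and $D - \dv_V(h)$ has norm zero. The divisors on $V$ form a permutation module, so $D - \dv_V(h) = (1-\sigma)D'$ for some divisor $D'$. Therefore $\hat H^{-1}(\Gamma,M)$ is a quotient of $\beta(\mathcal{Z}) \subseteq \Br(\calC)[5]$.

A regular proper flat curve over $\bbZ_p$ has trivial Brauer group \cite[III, \S\S2--3]{Gro}. Hence an element of $\Br(\calC)[5]$ vanishes on $X_0(5)$ over every $\bbQ_p$, and also over $\mathbb{R}$, since its order is odd. As $X_0(5)$ has a rational point, we have $\Br(X_0(5)) \cong \Br(\bbQ) \oplus H^1(\bbQ,J_0(5))$, compatibly with completion. By the Hasse principle for $\Br(\bbQ)$, the group $\Br(\calC)[5]$ embeds in $\Sha[5]$. Thus $r \le 1 + \dim \Sha[5]$.
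\end{proof}

The main step toward Proposition~\ref{prop:brauer} takes place at the branch point.

\begin{lem}\label{lem:fifth}
Let $D$ and $g$ be as above, and suppose that $g$ has order zero at $R$. Then $g(R)$ is a fifth power in $\bbQ(\zeta)$.
\end{lem}

\begin{proof}
Let $\fm$ be a maximal ideal of $B$ containing $\delta$. It is stable under $\Gamma$. By \eqref{eq:B}, the local ring $B_\fm$ is regular of dimension two, hence factorial. Its height one primes are of two kinds: closed points of $Y_1(5)$, and vertical primes, which contain a prime number $p$. Since $B$ is integral over $\bbZ[\gamma]$, a vertical prime lies above the Gauss valuation. By Lemma~\ref{lem:vertical} it lies above $v_p$, so $g$ has order zero there.

Choose $h \in L^\times$ whose divisor on $\operatorname{Spec} B_\fm$ is the closure of $D$. Then $g_\fm = g/\Nm h$ has trivial divisor, so it is a $\Gamma$-invariant unit of $B_\fm$. Since $\Gamma$ acts trivially on $R$,
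\begin{equation}\label{eq:gR}
g(R) = h(R)^5 g_\fm(R).
\end{equation}
Letting $\fm$ vary, we see that all valuations of $g(R)$ are divisible by five. The ring $\bbZ[\zeta]$ has class number one, and its units are generated by $-\zeta$ and $1+\zeta$. So $g(R)$ is a fifth power times $\zeta^a(1+\zeta)^b$ for some integers $a$ and $b$.

Now take the ideal $\fm$ above $5$. Put $w = x - 1/2$ and $c' = c - 1/4$, so that the completion of $B_\fm$ is the domain $\hat B = \bbZ_5[[w,c']]/(\Phi_5)$. Modulo $(5,c')$, the map $f_c$ becomes $w \mapsto w + w^2$. On $\bbF_5[[w]]$, the operator $\Delta H = H(w+w^2) - H(w)$ satisfies
\begin{gather*}
\Delta w = w^2, \qquad \Delta^2w = 2w^3 + w^4, \qquad \Delta^3w = w^4 + O(w^6),\\
\Delta^4w = 4w^5 + w^6 + O(w^7), \qquad \Delta^5w = w^7 + O(w^8).
\end{gather*}
In characteristic five, $\Delta^5w$ is the fifth iterate minus $w$. Hence $\Phi_5 \equiv w^5 + O(w^6)$ modulo $(5,c')$, and $\hat B$ is free of rank five over $\bbZ_5[[c']]$. The group $\Gamma$ acts faithfully on $\hat B$, and $\bbZ_5[[c']]$ is integrally closed, so $\hat B^\Gamma = \bbZ_5[[c']]$.

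Put $\pi = \zeta - 1$. Since $c'(R) = -\pi^2/4$, the image of $g_\fm(R)$ in $\bbZ[\zeta]/(5) = \bbF_5[\pi]/(\pi^4)$ lies in $\bbF_5[\pi^2]$. Fifth powers in this ring lie in $\bbF_5$. By \eqref{eq:gR}, the element $(1+\pi)^a(1+\pi/2)^b$ therefore lies in $\bbF_5[\pi^2]$, and so does its truncated logarithm. The coefficients of $\pi$ and $\pi^3$ give $a + b/2 \equiv a + b/8 \equiv 0 \pmod 5$. Thus $a \equiv b \equiv 0 \pmod 5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:brauer}]
Adding a multiple of $\dv_V(\delta)$ to $D$ multiplies $g$ by a power of $\Nm\delta$, which is a unit at every $v_p$ by Lemma~\ref{lem:vertical}. This does not change $\beta(D)$. Since $\Nm\delta$ is a uniformizer of $X_0(5)$ at $R$, we may assume that $g$ has order zero at $R$.

By purity for regular surfaces \cite[II, \S2]{Gro}, it is enough to show that $\beta(D)$ is unramified along every prime divisor of $\calC$. Along $\calC_p$, the extension $L/F$ is unramified and $g$ is a unit. At a closed point of $X_0(5)$ other than $R$, either $L/F$ splits, or it is inert and the order of $g$ is divisible by five. At $R$, the function $g$ is a fifth power in the completion, by Lemma~\ref{lem:fifth}. In each case the algebra is unramified.
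\end{proof}

\section{Points of small degree on $X_1(5)$}\label{sec:points}

In this section, congruences are taken in $\bbZ_2[\zeta]$, which has $\bbZ_2$-basis $1,\zeta,\zeta^2,\zeta^3$ and residue field $\bbF_{16}$.

\subsection{Integrals near the cusps}

Define
\[ \ell_n = \sum_i \zeta^{-ni}x_i \quad (n = 1,2,4), \qquad \Omega = \frac{2\,dc}{1 - \prod_i 2x_i}, \]
and
\[ \omega_1 = \ell_1\Omega, \qquad \omega_2 = \Big(5 - 2\sum_i x_i\Big)\ell_1\Omega, \qquad \omega_3 = \ell_2\ell_4\Omega. \]
All three satisfy $\sigma^*\omega = \zeta\omega$. Differentiating $f_c^5(x) - x = \delta\Phi_5$ shows that $\prod_i 2x_i - 1 = \delta\,\partial\Phi_5/\partial x$ on the smooth curve $Y_1(5)$. So $\delta\Omega$ is regular on $Y_1(5)$. The same then holds for $\omega_1,\omega_2,\omega_3$, because $\delta$ divides each $\ell_n$. At a cusp, put
\[ U_n = \sum_i \zeta^{-ni}u_i, \qquad N = T^5 + \prod_i(1 - T - 2u_i) \in \bbZ[[T]]^\times. \]
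Then $\ell_n = U_n/T$ and $\Omega = T^2\,dT/N$, so
\begin{equation}\label{eq:omega}
\omega_1 = \frac{TU_1}{N}\,dT, \qquad \omega_2 = \Big(5 - 2\sum_i u_i\Big)\frac{U_1}{N}\,dT, \qquad \omega_3 = \frac{U_2U_4}{N}\,dT.
\end{equation}
Thus the three differentials are regular on $X_1(5)$ and have integral expansions. For a linear combination $\omega$ of them, we write the expansion at $P_\eps$ as $\sum_{j \ge 1} \omega(\eps,j)T^{j-1}dT$. The coefficients that we need are in Appendix~\ref{app}. Modulo $2$, they are expressed through the \textbf{label}
\[ a = \sum_i \eps_i\zeta^{-i} \in \bbF_{16} \]
of $\eps$. Labels give a bijection between words and $\bbF_{16}^\times$, and $\sigma$ multiplies labels by $\zeta$.

Let $\lambda_\omega : J_1(5)(\overline{\bbQ}_2) \to \overline{\bbQ}_2$ be the component of the abelian logarithm attached to $\omega$. It is a homomorphism, and $\lambda_\omega(\sigma\xi) = \zeta\lambda_\omega(\xi)$. On the difference of two points of one open disc, it is computed by integrating $\omega$ term by term; see \cite[\S3]{KRZB}.

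Let $D$ be a nonzero effective divisor on $Y_1(5)$, defined over $\bbQ_2$ and contained in the discs of \S\ref{sub:cusps}. Let $D^0$ be the divisor obtained by replacing each point by the cusp in its disc. If $T_1,\dots,T_m$ are the coordinates of the points of $D$ in the disc of $\eps$, write
\[ \prod_{i=1}^m (1 - T_iZ) = 1 - 2^k\phi_\eps(Z), \qquad \phi_\eps \in Z\,\bbZ_2[Z]. \]
Here $k \ge 1$ is independent of $\eps$, and is chosen so that some $\phi_\eps$ is nonzero modulo $2$. Termwise integration gives
\begin{equation}\label{eq:log}
2^{-k}\lambda_\omega(D - D^0) = \sum_{\eps,j} \psi_{\eps,j}\,\omega(\eps,j),
\end{equation}
where $\psi_\eps = \sum_j \psi_{\eps,j}Z^j = -2^{-k}\log(1 - 2^k\phi_\eps)$. Modulo $4$ we have
\begin{equation}\label{eq:psi}
\psi_\eps \equiv \begin{cases} \phi_\eps + \phi_\eps^2 + 2\phi_\eps^4 & \text{if } k = 1,\\ \phi_\eps + 2\phi_\eps^2 & \text{if } k = 2,\\ \phi_\eps & \text{if } k \ge 3. \end{cases}
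\end{equation}

\subsection{A quartic point}

\begin{prop}\label{prop:quartic}
The points of $Y_1(5) \setminus \{R\}$ with $x_1 + x_4 = x_2 + x_3$ form a single closed point $Q$ of degree four. It is given by
\[ 4s^4 + 2s^3 - 4s^2 + s + 2 = 0, \qquad x_1 = \frac{1+s-s^2}{2s}, \qquad c = -\frac{s^4 - 4s^3 + s^2 + 1}{4s^2}. \]
\end{prop}

\begin{proof}
At such a point the $x_i$ are distinct. Write $x_1 = s/2 + m$, $x_4 = s/2 - m$, $x_2 = s/2 + n$, and $x_3 = s/2 - n$, with $n \ne 0$. The relation $x_3 - x_4 = x_2^2 - x_3^2$ gives $m = (1+2s)n$, and $s \ne -1$ because $x_1 \ne x_3$. Next, $x_2 - x_3 = x_1^2 - x_2^2$ gives $1 = s^2 + 2s(1+s)n$. Hence $s \ne 0,1$ and $n = (1-s)/(2s)$. This yields the stated formulas for $x_1$ and $c = x_3 - x_2^2$.

For any $s \ne 0$, these formulas make the next four iterates of $x_1$ equal to
\[ \frac{s^2-s+1}{2s}, \qquad \frac{s^2+s-1}{2s}, \qquad \frac{3s^2-s-1}{2s}, \qquad \frac{4s^3-s^2-3s+1}{2s}, \]
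and they give $f_c^5(x_1) - x_1 = (s-1)(4s^4 + 2s^3 - 4s^2 + s + 2)/s$. The quartic factor is irreducible modulo $3$. At each of its roots $x_2 \ne x_3$, so the period is exactly five.
\end{proof}

\begin{lem}\label{lem:kappa}
We have $\lambda_{\omega_1}(Q - Q^0) \ne 0$. The ratios $\kappa_n = \lambda_{\omega_n}(Q - Q^0)/\lambda_{\omega_1}(Q - Q^0)$ lie in $\bbZ_2[\zeta]$, and
\[ \kappa_2 \equiv \zeta^4 - \zeta^3, \qquad \kappa_3 \equiv 2 - \zeta^2 + \zeta^4 \pmod 4. \]
\end{lem}

\begin{proof}
We locate $Q$ by finding the zeros of $u_1 - u_2 - u_3 + u_4$ with $0 < |T| < 1$. The series in Appendix~\ref{app} and the Weierstrass preparation theorem give the following polynomials for these zeros.
\[
\begin{array}{|c|l|l|} \hline
\eps & u_1 - u_2 - u_3 + u_4 & \text{polynomial modulo } 8 \\ \hline
00110 & -2 + T^2 - T^3 - T^4 + T^5 + O(T^6) & T^2 - 2T - 2 \\
00011 & T^2(2 - T + 4T^2 + O(T^3)) & T - 2 \\
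01001 & 2 - T - 3T^2 + O(T^3) & T + 2 \\ \hline
\end{array}
\]
(For the first row, note that $T^3, T^4, T^5, T^6$ are congruent to $6T+4$, $4$, $4T$, $0$ modulo $(8, T^2 - 2T - 2)$.) We have found four distinct zeros, so they are all of the geometric points of $Q$. Thus $k = 1$, and the three polynomials $\phi_\eps$ are $Z + Z^2$, $Z$, and $-Z$ modulo $4$. By \eqref{eq:psi}, the corresponding series $\psi_\eps$ are
\[ Z + 2Z^2 + 2Z^3 - Z^4 + 2Z^8, \qquad Z + Z^2 + 2Z^4, \qquad -Z + Z^2 + 2Z^4 \]
modulo $4$. By Appendix~\ref{app}, their contributions to \eqref{eq:log} are as follows, modulo $4$.
\[
\begin{array}{|c|c|c|c|} \hline
\eps & \omega_1 & \omega_2 & \omega_3 \\ \hline
00110 & -1 + 2\zeta^3 + \zeta^4 & 2 - \zeta + \zeta^2 + 2\zeta^3 & 1 - \zeta + \zeta^2 \\
00011 & \zeta + \zeta^2 + 2\zeta^3 + 2\zeta^4 & 2 + \zeta - \zeta^3 & 1 + \zeta^2 + \zeta^4 \\
01001 & -\zeta + 2\zeta^3 + \zeta^4 & 2\zeta^2 + \zeta^3 & 1 + \zeta + 2\zeta^2 - \zeta^3 \\ \hline
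\text{sum} & -1 + \zeta^2 + 2\zeta^3 & -\zeta^2 + 2\zeta^3 & -1 - \zeta^3 + \zeta^4 \\ \hline
\end{array}
\]
The first sum is a unit. Multiplying it by $\zeta^4 - \zeta^3$ and by $2 - \zeta^2 + \zeta^4$ gives the other two.
\end{proof}

\subsection{Quadratic and cubic points}

Put $\eta = \omega_2 - \kappa_2\omega_1$ and $\theta = \omega_3 - \kappa_3\omega_1$. By construction, $\lambda_\eta$ and $\lambda_\theta$ vanish on $Q - Q^0$.

\begin{prop}\label{prop:chabauty}
Let $D$ be an effective divisor on $Y_1(5)$ over $\bbQ_2$ with $1 \le \deg D \le 3$. Then $\lambda_\eta(D - D^0)$ and $\lambda_\theta(D - D^0)$ are not both zero.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:discs}, the divisor $D$ lies in the discs about the cusps, so \eqref{eq:log} applies, and $\sum_\eps \deg\phi_\eps \le 3$, the sum being over the nonzero $\phi_\eps$. Suppose that both logarithms vanish. Let $\bar\phi_\eps$ be the reduction of $\phi_\eps$ modulo $2$. By \eqref{eq:psi}, a monomial $Z^j$ of $\bar\phi_\eps$ contributes $\omega(\eps,j) + \omega(\eps,2j)$ to the reduction of \eqref{eq:log} if $k = 1$, and $\omega(\eps,j)$ if $k \ge 2$. For a word with label $a$, Lemma~\ref{lem:kappa} and Table~\ref{tab:mod2} give these contributions:
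\[
\begin{array}{|c|c|c|c|c|} \hline
 & & Z & Z^2 & Z^3 \\ \hline
k = 1 & \eta & \zeta^2a & \zeta^3a & \zeta^4a \\
 & \theta & (\zeta^2 + \zeta^4)(a^6 + a) & (\zeta^2 + \zeta^3)a^6 + (\zeta + \zeta^2)a & \\ \hline
k \ge 2 & \eta & a & (1 + \zeta^2)a & (\zeta + \zeta^3)a \\
 & \theta & a^6 & (\zeta + \zeta^3)a^6 + (\zeta^2 + \zeta^4)a & \\ \hline
\end{array}
\]
The two blank entries are not needed. For each differential the contributions must add up to zero.

\textbf{Case 1:} exactly one $\bar\phi_\eps$ is nonzero. In either row for $\eta$, the three entries are linearly independent over $\bbF_2$. So this case is impossible.

\textbf{Case 2:} two or three of the $\bar\phi_\eps$ equal $Z$, and the rest vanish. The labels involved then satisfy $\sum a = \sum a^6 = 0$. Two distinct labels cannot have sum zero. If $a_1 + a_2 + a_3 = 0$, then $a_1^6 + a_2^6 + a_3^6 = (a_1a_2a_3)^2 \ne 0$. This case is also impossible, and the proof is complete when $\deg D \le 2$.

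\textbf{Case 3:} the nonzero reductions are $Z^2 + eZ$ at the label $a$ and $Z$ at the label $b$, where $e \in \{0,1\}$. Let $\rho = \zeta + \zeta^4$, a generator of $\bbF_4^\times$. We have $\rho^2 = \zeta^2 + \zeta^3$, $1 + \zeta = \zeta^3\rho^2$, and $1 + \zeta^2 = \zeta\rho$. The equation for $\eta$ determines $b/a$, and the equation for $\theta$ then determines $a^5$:
\[
\begin{array}{|c|c|c|c|c|} \hline
k & e & b/a & \text{equation for } \theta & a^5 \\ \hline
1 & 0 & \zeta & (1 + \zeta^2)a^6 = \zeta^4a & \zeta^3\rho^2 \\
1 & 1 & 1 + \zeta & \zeta a^6 = \zeta^4a & \zeta^3 \\
\ge 2 & 0 & 1 + \zeta^2 & \zeta^3a^6 = (\zeta^2 + \zeta^4)a & \rho \\
\ge 2 & 1 & \zeta^2 & \zeta^4a^6 = (\zeta^2 + \zeta^4)a & \zeta^4\rho \\ \hline
\end{array}
\]
Since $a^5 \in \bbF_4$, only the third row can occur. After applying a power of $\sigma$ to $D$, we have $a = \rho^2$ and $b = \zeta$. These are the labels of $\eps = 00110$ and $\eps' = 11110$. Thus
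\[ \phi_\eps = n_1Z + n_2Z^2, \qquad \phi_{\eps'} = n_3Z, \]
with $n_1$ even and $n_2,n_3$ odd, and $D$ meets no other disc.

We exclude this possibility modulo $4$. Let $d = 1$ if $k = 2$, and $d = 0$ if $k \ge 3$. Then $\psi_\eps \equiv \phi_\eps + 2dZ^4$ and $\psi_{\eps'} \equiv \phi_{\eps'} + 2dZ^2$. Lemma~\ref{lem:kappa} and Tables~\ref{tab:mod2} and~\ref{tab:mod4} give
\[
\begin{array}{|c|c|c||c|c|c|} \hline
 & \multicolumn{2}{c||}{\text{modulo } 4} & \multicolumn{3}{c|}{\text{modulo } 2} \\
 & (\eps,2) & (\eps',1) & (\eps,1) & (\eps,4) & (\eps',2) \\ \hline
\eta & 2 + \zeta + 2\zeta^3 & -\zeta & \zeta^2 + \zeta^3 & 1 & \zeta + \zeta^3 \\
\theta & 2 + \zeta + 2\zeta^2 + 2\zeta^3 & \zeta & 1 & 1 + \zeta + \zeta^2 & \zeta \\ \hline
\end{array}
\]
The equation for $\eta$ becomes
\[ n_1(\zeta^2 + \zeta^3) + (n_2 - n_3)\zeta + 2(1 + \zeta^3) + 2d(1 + \zeta + \zeta^3) \equiv 0 \pmod 4. \]
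The coefficients of $1$, $\zeta^2$, and $\zeta$ show in turn that $d = 1$, that $n_1 \equiv 0$, and that $n_3 \equiv -n_2 \pmod 4$. But then
\[ 2^{-k}\lambda_\theta(D - D^0) \equiv 2(1 + \zeta^2 + \zeta^3) + 2(1 + \zeta^2) \equiv 2\zeta^3 \pmod 4, \]
a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
The map $\lambda = (\lambda_{\omega_1},\lambda_\eta,\lambda_\theta)$ on $J_1(5)(\bbQ)$ satisfies $\lambda(\sigma\xi) = \zeta\lambda(\xi)$. By \eqref{eq:r}, it factors through a $\bbQ(\zeta)$-linear map $\bbQ(\zeta)^r \to \bbQ_2(\zeta)^3$. The divisor $Q - Q^0$ is defined over $\bbQ$, and Lemma~\ref{lem:kappa} shows that $\lambda(Q - Q^0)$ is a nonzero multiple of $(1,0,0)$. Hence $r \ge 1$.

A point of period five for $f_c$ over a field of degree at most three gives a closed point $D$ of $Y_1(5)$ of degree at most three. Since the cusps are rational, $D - D^0$ is defined over $\bbQ$. By Proposition~\ref{prop:chabauty}, the vector $\lambda(D - D^0)$ is not a multiple of $(1,0,0)$. Hence $r \ge 2$, and the rank is at least nine.
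\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Sha[5] = 0$, then $\rk J_1(5)(\bbQ) \le 5$ by Theorem~\ref{thm:rank}, and (A) follows from Theorem~\ref{thm:points}. If $K$ is quadratic and every $K$-rational cycle of $f_c$ has length at most five, then by (A) every such cycle has length at most four. So Theorem~\ref{thm:doyle} applies, which gives (B). The last assertion is part of Proposition~\ref{prop:quartic}, and does not use the hypothesis on $\Sha$.
\end{proof}

\appendix

\section{Expansions at the cusps}\label{app}

Substitution in \eqref{eq:u} verifies the following series.
\[
\begin{array}{|c|l|l|} \hline
 & \eps = 00110, \text{ modulo } T^6 & \eps = 01001, \text{ modulo } T^3 \\ \hline
u_0 & T^2 + T^3 + T^4 + 5T^5 & -T + T^2 \\
u_1 & -T + T^3 - 2T^4 + 4T^5 & 1 - T \\
u_2 & 1 - T^2 + T^3 - 2T^4 + 3T^5 & T^2 \\
u_3 & 1 - T - T^4 - 3T^5 & -T + T^2 \\
u_4 & -T^3 - 2T^4 - 3T^5 & 1 - T - T^2 \\ \hline
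\end{array}
\]
The series $u_i$ for $00011$ is the series $u_{i-1}$ for $00110$. Consequently $\omega(00011,j) = \zeta^4\omega(00110,j)$.

Summing \eqref{eq:u} shows that $\sum_i u_i$ is an idempotent of $\bbF_2[[T]]$. Its constant term is even, so $\sum_i u_i \equiv 0 \pmod 2$. For every word, it follows that modulo $4$
\[ N \equiv 1 - T + 2T^2 + 2T^3 + T^4, \qquad \omega_2 \equiv \frac{U_1}{N}\,dT, \qquad \omega_1 \equiv T\omega_2. \]
Thus $\omega_1(\eps,1) = 0$, and $\omega_1(\eps,j) \equiv \omega_2(\eps,j-1) \pmod 4$ for $j \ge 2$.

Modulo $2$ we have $u_i(T)^2 = u_i(T^2)$, so \eqref{eq:u} gives $U_n(T^2) \equiv (1 + (1+\zeta^n)T)U_n(T)$. For a word with label $a$ and $n = 1,2,4$, we obtain
\[ U_n \equiv a^n\prod_{m \ge 0}\big(1 + (1+\zeta^n)T^{2^m}\big)^{-1} \pmod 2. \]
Inserting this in \eqref{eq:omega} gives Table~\ref{tab:mod2}. Inserting the series above, together with $N^{-1} \equiv 1 + T - T^2 - T^3$ modulo $(4,T^4)$, gives Table~\ref{tab:mod4}. Blank entries are not used.

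\begin{table}[ht]
\caption{Coefficients modulo $2$ for a word with label $a$}\label{tab:mod2}
$\begin{array}{|c||c|c|c|c|c|c|c|c|} \hline
j & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
\omega_2(\eps,j)/a & 1 & \zeta & \zeta^2 & 1+\zeta^4 & \zeta^3 & 1+\zeta & 1+\zeta^3 & \zeta+\zeta^3 \\
\omega_3(\eps,j)/a^6 & 1 & \zeta+\zeta^3 & 1+\zeta^4 & \zeta+\zeta^2 & & & & \zeta \\ \hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Coefficients modulo $4$}\label{tab:mod4}
$\begin{array}{|c|c||c|c|c|c|} \hline
\eps & & j = 1 & j = 2 & j = 3 & j = 4 \\ \hline
00110 & \omega_2 & \zeta^2+\zeta^3 & \zeta^3-\zeta^4 & 1+2\zeta^2+2\zeta^3-\zeta^4 & \zeta+2\zeta^2+\zeta^3 \\
 & \omega_3 & -1 & 2-\zeta+2\zeta^2+\zeta^3 & 1+\zeta^4 & 2-\zeta+\zeta^2 \\ \hline
01001 & \omega_2 & \zeta+\zeta^4 & -1-\zeta^2 & & \\
 & \omega_3 & -1 & -\zeta-\zeta^3 & & \\ \hline
11110 & \omega_2 & -\zeta & & & \\
 & \omega_3 & \zeta & & & \\ \hline
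\end{array}$
\end{table}

\end{document}
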